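\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\Pic}{Pic}
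\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bEff}{\overline{\Eff}}
\newcommand{\bMov}{\overline{\Mov}}

\begin{document}

\title{On the specialization of Morrison-Kawamata dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Li, Li and Zhou proved the generic deformation invariance of cones of divisors for klt Morrison-Kawamata dream spaces with $H^1(\cO)=H^2(\cO)=0$. We remove the conditions on singularities and on cohomology. Over one Zariski open subset of the base, the generic cones are linear slices of the cones of every fiber. Each $\Q$-factorial fiber with the generic Picard number is then a Morrison-Kawamata dream space with the same cones, chambers, groups and minimal model programs. The other fibers can fail to be such spaces over a dense set, even in a smooth family. The results also apply to reduction modulo $p$.
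\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Unless another ground field is named, varieties are defined over $\C$.

Morrison-Kawamata dream spaces were introduced by Choi, Li, Li and Zhou \cite{CLLZ25}. They form a class containing both the Mori dream spaces of \cite{HK00} and the $\Q$-factorial Calabi-Yau type varieties for which the cone conjecture and the good minimal model conjecture hold. We determine the generic behavior of their cones in families, with no condition on singularities or cohomology. We begin with the definition; the notation is explained in Section~\ref{sec:pre}.

\begin{definition}[{\cite[Definition 1.2]{CLLZ25}}]\label{def:MKD}
A projective morphism $V\to S$ of normal quasi-projective varieties is an \emph{MKD fiber space} if
\begin{enumerate}
\item $V$ is $\Q$-factorial,
\item each effective $\R$-divisor on $V$ has a good minimal model over $S$,
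\item $\Mov(V/S)$ is the union of the $\PsAut(V/S)$-translates of a rational polyhedral cone, and
\item for each rational polytope $P\subset\Eff(V/S)$ and $x\in P$, the ample model of every $y\in P$ close to $x$ has a morphism to the ample model of $x$, compatible with the maps from $V$.
\end{enumerate}
When $S$ is a point, $V$ is called an \emph{MKD space}.
\end{definition}

The deformation theorem \cite[Theorem 1.10]{CLLZ25} concerns a fibration $X\to T$ whose geometric generic fiber $X_{\bar\eta}$ is a klt MKD space, and whose fibers satisfy $H^1(\cO)=H^2(\cO)=0$ over a Zariski dense set. After a generically finite base change and shrinking, it identifies the cones, Mori chambers and minimal model programs (MMPs) of $X/T$ with those of every fiber.

The vanishing condition excludes K3 surfaces, hyperk\"ahler manifolds and abelian varieties. It cannot simply be deleted, because the Picard number may jump over a dense set \cite{Ogu03}. Our first result shows that, even at such fibers, nothing changes on the generic N\'eron-Severi space. It applies to each of the cones
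\begin{equation}\label{eq:cones}
\cC\in\{\Amp,\ \Nef,\ \BigC,\ \Eff,\ \bEff,\ \Mov,\ \bMov\}.
\end{equation}

\begin{theorem}\label{thm:slice}
Let $X\to T$ be a fibration such that $X_{\bar\eta}$ is an MKD space. After a generically finite base change and shrinking $T$, the following hold for every non-empty open subset $U\subset T$ and every closed point $t\in U$.
\begin{enumerate}
\item $X_U/U$ is an MKD fiber space. The restriction $N^1(X_U/U)\to N^1(X_{\bar\eta})$ is bijective, and the restriction $r_t\colon N^1(X_U/U)\to N^1(X_t)$ is injective.
\item For each cone in \eqref{eq:cones},
\[
r_t^{-1}\bigl(\cC(X_t)\bigr)=\cC(X_U/U)\simeq\cC(X_{\bar\eta}).
\]
Moreover, $\vol(D_t)=\vol(D_{\bar\eta})$ for every $\R$-divisor $D$ on $X_U$.
\item Every small $\Q$-factorial modification $\phi\colon X_U\dto Y/U$ restricts to a small birational map $\phi_t\colon X_t\dto Y_t$. Its Mori chamber consists of the classes $[D]$ with $[\phi_{t*}D_t]\in\Nef^e(Y_t)$.
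\item Let $D$ be an effective $\R$-divisor on $X_U$. Every $D$-MMP over $U$ restricts to a sequence of $D_t$-negative steps of the same types, which need not be extremal. If it ends with a minimal model $Y/U$, then every effective $\R$-Cartier divisor $B\equiv D_t$ on $X_t$ becomes semi-ample on $Y_t$.
\end{enumerate}
\end{theorem}

The second result determines exactly which fibers inherit the whole structure of $X_{\bar\eta}$. Here $\Gamma_A$ and $\Gamma_B$ are the images of $\Aut$ and $\PsAut$ in $\mathrm{GL}(N^1)$.

\begin{theorem}\label{thm:fiber}
In Theorem \ref{thm:slice}, one can choose the base change and a fiberwise resolution $W\to X$ so that the following are equivalent for every closed point $t\in T$.
\begin{enumerate}[label=(\alph*)]
\item $\rho(W_t)=\rho(W_{\bar\eta})$.
\item $X_t$ is $\Q$-factorial and $\rho(X_t)=\rho(X_{\bar\eta})$.
\item $X_t$ is an MKD space, and for every open $U\ni t$ the map $r_t$ is an isomorphism that identifies the cones \eqref{eq:cones}, the Mori chamber decompositions, and the groups $\Gamma_A$ and $\Gamma_B$. For each effective class $[D]$, restriction is a type-preserving bijection from $D$-MMPs over $U$ to $D_t$-MMPs.
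\end{enumerate}
In addition:
\begin{enumerate}
\item If $H^2(X_{\bar\eta},\cO)=0$, then every $r_t$ is an isomorphism.
\item If $H^2(W_{\bar\eta},\cO)=0$, then {\rm(a)--(c)} hold for every $t$.
\item If $X_{\bar\eta}$ has rational singularities, then every $X_t$ is $\Q$-factorial.
\end{enumerate}
\end{theorem}

Since klt singularities are rational, the hypotheses of \cite[Theorem 1.10]{CLLZ25} give $H^2(W_{\bar\eta},\cO)=0$. That theorem is therefore a special case of the two above. The vanishing of $H^1$ is not needed for any statement about cones. When it does hold, it yields an extension theorem for all line bundles at once.

\begin{theorem}\label{thm:sections}
In Theorem \ref{thm:slice}, suppose that $H^1(X_{\bar\eta},\cO)=0$. Then one can arrange that $T$ is affine, that $\Pic(X)\to\Pic(X_{\bar\eta})$ is surjective, and that $H^0(X,L)\to H^0(X_t,L_t)$ is surjective for every line bundle $L$ on $X$ and every closed point $t\in T$.
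\end{theorem}

One might hope that all fibers over some open set are MKD spaces. This is \cite[Question 5.7]{CLLZ25}, and the answer is negative.

\begin{theorem}\label{thm:counter}
There is a smooth family of surfaces $X\to T$ such that $X/T$ is an MKD fiber space and $X_{\bar\eta}$ is a Mori dream space, but the fibers over a Zariski dense subset of $T$ are not MKD spaces.
\end{theorem}

The converse problem \cite[Question 5.6]{CLLZ25} has a positive answer, after shrinking the base. This is part of our first application.

\begin{corollary}\label{cor:strata}
Let $X\to T$ be a projective morphism of complex schemes of finite type whose closed fibers are MKD spaces. Then $T$ is a finite disjoint union of locally closed subvarieties $T_i$ such that
\begin{enumerate}
\item $X$ becomes an MKD fiber space over a finite \'etale cover of each $T_i$, and
\item for every $D\in\Pic(X)_\R$, the volume of $D_t$ and its membership in each of the cones \eqref{eq:cones} are independent of $t\in T_i$.
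\end{enumerate}
If $H^2(X_t,\cO)=0$ for all $t$, then the normal projective targets of all birational contractions of all fibers form a bounded family.
\end{corollary}

The second application is arithmetic. Definition \ref{def:MKD} makes sense over any algebraically closed field.

\begin{corollary}\label{cor:modp}
Let $V$ be a complex MKD space, and let $X\to\Spec R$ be a projective model of $V$ over a finitely generated subring $R\subset\C$. For every geometric point $t$ of a dense open subset of $\Spec R$, there is a volume-preserving injection $N^1(V)\to N^1(X_t)$ under which each cone $\cC(X_t)$ in \eqref{eq:cones} has preimage $\cC(V)$.

If a resolution of $V$ has $H^2(\cO)=0$, then this map is bijective, it identifies the groups $\Gamma_A$ and $\Gamma_B$, and $X_t$ is an MKD space. In particular, $\Nef^e(X_t)$ and $\Mov(X_t)$ have rational polyhedral fundamental domains under $\Gamma_A(X_t)$ and $\Gamma_B(X_t)$, respectively.
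\end{corollary}

Generic invariance of cones was studied for Fano type fibers in \cite{CLZ25}. The deformation results for terminal Calabi-Yau pairs in \cite[Theorem 4.2]{FHS25} and \cite[\S2.7]{Xu26} treat a prescribed central fiber and assume $H^1(\cO)=H^2(\cO)=0$. Lee and Nagaoka \cite{LN26} show that a fibration with very general Mori dream fibers is a Mori dream morphism over an open set, and that a dense set of such fibers does not suffice. Under the klt condition, the first assertion of Theorem \ref{thm:slice}(1) is contained in \cite[Theorem 1.9]{CLLZ25}. For the reduction of Cox rings of Mori dream spaces, which is close to Theorem \ref{thm:sections}, see \cite{GOST15}. Theorem \ref{thm:fiber}(3) is a direct consequence of work of Park and Popa \cite{PP25}.

We use the structure theory of \cite{CLLZ25} on the geometric generic fiber. We also take two ideas from \cite[\S6]{CLLZ25}: spreading out generators of a finitely generated group, and detecting the pseudo-effective boundary by volumes, which is credited there to \cite{FHS25}.

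The new difficulty is that the fibers need not be $\Q$-factorial and may carry non-torsion numerically trivial divisors. A numerical identity on a fiber then does not show that a strict transform is $\R$-Cartier, or that an effective nef divisor is semi-ample. We reduce both properties to the surjectivity of a homomorphism of Picard schemes. On the geometric generic fiber this surjectivity follows from the MKD axioms, and Poincar\'e reducibility lets us spread it out.

Section \ref{sec:pre} fixes notation and recalls the results that we use. Section \ref{sec:descent} contains the arguments with Picard schemes. Theorems \ref{thm:slice} and \ref{thm:fiber} are proved in Section \ref{sec:def}. Section \ref{sec:examples} gives examples and proves Theorem \ref{thm:counter}. Theorem \ref{thm:sections} and the two corollaries are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

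\subsection{Notation and terminology}

Let $V\to S$ be a projective morphism of normal quasi-projective varieties over an algebraically closed field. It is a \emph{contraction}, or a \emph{fibration}, if the direct image of $\cO_V$ is $\cO_S$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. A birational map is \emph{small} if it is an isomorphism in codimension one.

We write $N^1(V/S)$ for the space of $\R$-Cartier divisors modulo numerical equivalence over $S$. The cones $\Eff(V/S)$ and $\Mov(V/S)$ are generated by effective Cartier divisors and by Cartier divisors whose relative base locus has codimension at least two, respectively. Their closures are $\bEff$ and $\bMov$, the interior of $\bEff$ is $\BigC$, and $\Nef^e=\Nef\cap\Eff$. An effective $\R$-Cartier divisor is a non-negative combination of effective Cartier divisors, so its class lies in $\Eff$. The group of small birational self-maps over $S$ is $\PsAut(V/S)$. If $V$ is $\Q$-factorial, the \emph{Mori chamber} of a small $\Q$-factorial modification $\psi\colon V\dto V'/S$ is $\psi_*^{-1}\Nef^e(V'/S)$.

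Let $B$ be an $\R$-Cartier divisor on $V$. A birational contraction $\phi\colon V\dto V'/S$ is \emph{$B$-negative} if $B'=\phi_*B$ is $\R$-Cartier and
\[
p^*B=q^*B'+F
\]
on a normal common model $V\xleftarrow{p}W\xrightarrow{q}V'$, where $F\ge0$ is $q$-exceptional and contains the divisors contracted by $\phi$. It is a \emph{good minimal model} if moreover $V'$ is $\Q$-factorial and $B'$ is semi-ample over $S$. The contraction defined by $B'$ then gives the \emph{ample model} of $B$.

A \emph{$B$-negative step} is a diagram $V\xrightarrow{g}Z\xleftarrow{g^+}V^+$ of birational contraction morphisms over $S$, in which $g$ is not an isomorphism, $g^+$ is small, and both $-B$ and the transform $B^+$ are ample over $Z$. Its \emph{type} is divisorial or small according as $g$ contracts a divisor or not. A contraction is \emph{extremal} if the contracted curves span a ray. Equivalently, its relatively ample classes form an open half-space in $N^1(V/S)$. A $B$-MMP is a sequence of $B$-negative steps with $g$ extremal, considered up to isomorphism.

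We use the negativity lemma \cite[Lemma 3.39]{KM98} and the standard properties of the volume \cite[\S2.2.C]{Laz04}. They hold in every characteristic.

\subsection{Cones and ample models of MKD spaces}

\begin{theorem}[{\cite{CLLZ25}}]\label{thm:structure}
Let $V$ be a complex MKD space.
\begin{enumerate}
\item The $\Q$-factorial projective targets of birational contractions from $V$ are MKD spaces, and they fall into finitely many isomorphism classes.
\item There is a rational polyhedral cone $\Pi$ with $\Gamma_A(V)\cdot\Pi=\Nef^e(V)$, and $\Gamma_A(V)$ is finitely generated.
\item Every rational class in $\bEff(V)$ lies in $\Eff(V)$.
\item For an effective $\R$-divisor $D$, one can run a $D$-MMP with scaling of any ample divisor. It consists of divisorial contractions and flips between MKD spaces, and it ends with a good minimal model.
\end{enumerate}
\end{theorem}

These statements are contained in Theorems 1.6--1.8 and Corollary 3.17 of \cite{CLLZ25}; finite generation comes from \cite[Corollary 4.15]{Loo14}. We note two further facts. First, effective nef divisors on $V$ are semi-ample, by Definition \ref{def:MKD}(2) and the negativity lemma. Second, let $g\colon V\to Z$ be a birational extremal contraction, and let $A$ and $H$ be ample on $V$ and $Z$. For small $\epsilon>0$, the MMP of the big class $g^*H-\epsilon A$ with scaling of $A$ starts with $g$. Hence $g$ is either divisorial with $\Q$-factorial target, or small with a $\Q$-factorial flip.

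The next lemma shows that Definition \ref{def:MKD}(4) can be read off from the cones and chambers. The class $m(x)$ below is the positive part of the Zariski decomposition; compare \cite[Proposition 1.11]{HK00}.

\begin{lemma}\label{lem:amplemodel}
Let $V/S$ be $\Q$-factorial, over any algebraically closed field. Suppose that effective $\R$-divisors have good minimal models and that $\Eff(V/S)$ contains no line. Write $x\succeq y$ if $x-y\in\Eff(V/S)$.
\begin{enumerate}
\item For $x\in\Eff(V/S)$, the set $\{m\in\Mov(V/S)\mid x\succeq m\}$ has a greatest element $m(x)$.
\item Let $x,y\in\Eff(V/S)$, and let $C$ be a Mori chamber containing $m(y)$. The ample model $Z_y$ of $y$ maps compatibly to the ample model $Z_x$ of $x$ if and only if $m(x)\in C$ and $m(y)-\epsilon m(x)\in\overline C$ for some $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\ge0$ represent $x$, and write $p^*B=q^*B'+F$ for a good minimal model $V'$ as above. Put $M=p_*q^*B'$ and $N=p_*F$. Then $B=M+N$ and $[M]\in\Mov(V/S)$.

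Suppose that $B\equiv M'+N'$ over $S$, with $[M']\in\Mov(V/S)$ and $N'\ge0$. We may choose $M'$ effective and without components in common with $N$. The divisor $p^*(M'+N')-F$ is numerically trivial over $V'$ and has effective image on $V'$, so it is effective. Thus $N'\ge N$, and $[M]\succeq[M']$. This proves (1), with $m(x)=[M]$.

Let $C$ be the chamber of $V\dto V''$. We may assume that there is a morphism $r\colon W\to V''$. The transform of $M$ is $M''=r_*q^*B'$. The divisor $r^*M''-q^*B'$ is $r$-exceptional, hence $q$-exceptional. If $M''$ is nef, the negativity lemma for $r$ and for $q$ shows that this divisor vanishes. Then $W\to Z_x$ factors through $V''$. Conversely, if it factors, $M''$ is the pullback of an ample class on $Z_x$. So $m(x)\in C$ if and only if $V''\dto Z_x$ is a morphism, and then this morphism is the contraction defined by $m(x)$.

In particular, $m(y)$ defines a contraction $V''\to Z_y$. If $Z_y\to Z_x$ exists, then $m(x)\in C$, and $m(y)-\epsilon m(x)$ comes from an ample class on $Z_y$ for small $\epsilon$. Conversely, the conditions in (2) force every curve contracted by $V''\to Z_y$ to be contracted by $V''\to Z_x$.
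\end{proof}

\subsection{Spreading out}\label{subsec:spread}

Fix an algebraically closed field $\Omega$ that is abstractly isomorphic to $\C$. Let $R\subset\Omega$ be a subring that is finitely generated over $\Z$ or over a subfield, and put $T=\Spec R$. A bar denotes base change to $\Omega$. To \emph{enlarge} $R$ is to replace it by a finitely generated $R$-subalgebra of $\Omega$; we always localize so that $R$ is regular.

In the \emph{geometric case}, $T$ is an affine complex variety and $\Omega=\overline{\C(T)}$. Enlarging $R$ then means making a generically finite base change and shrinking. In the \emph{arithmetic case}, $R$ is finitely generated over $\Z$ and $\Omega=\C$.

\begin{definition}
A \emph{family} is a flat projective $T$-scheme $Y$ with a section and with normal integral geometric fibers, such that the line bundles on $Y$ span $N^1(\bar Y)$. A \emph{test base} is a morphism $S\to T$, where $S$ is a smooth quasi-projective variety over some algebraically closed field.
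\end{definition}

Geometric points of $T$, including $\Spec\Omega$, are test bases. So are the non-empty open subsets of $T$ in the geometric case. Thus one argument will treat both the fibers and the total space. For a family $Y$ and a test base $S$, the variety $Y_S$ is normal. A statement that holds for all test bases remains true when $R$ is enlarged.

By \cite[\S\S8--9]{EGA}, a finite diagram of normal projective $\Omega$-varieties, with finitely many sheaves and divisors, comes from a diagram of families after enlarging $R$. One can preserve smoothness, equidimensionality, ampleness and global generation. For each of the finitely many morphisms $g\colon Y\to Z$ that we spread out, we also arrange the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $\bar g$ is a contraction, then so is every $g_S$. For this it suffices that $g_*\cO_Y=\cO_Z$ and that all $R^ig_*\cO_Y$ are flat over $T$.
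\item If $\bar g$ is birational, then $g$ is an isomorphism over the complement of a closed set $C\subset Z$ of fiberwise codimension at least two. Up to a set of fiberwise codimension at least two, $g^{-1}(C)$ is a union of $T$-flat divisors $E_j$ whose geometric fibers are integral and distinct. Hence $g_S$ is birational, and its exceptional prime divisors are exactly the $E_{j,S}$.
\end{enumerate}

For a family $Y$, let $\bP_Y=\mathbf{Pic}^\tau_{Y/T}$. It is an open and closed subgroup scheme of the Picard scheme, it is of finite type over $T$, and $\bar\bP_Y$ is proper. Its $S$-points are the fiberwise numerically trivial line bundles on $Y_S$, modulo $\Pic(S)$. See \cite[Theorems 9.2.5, 9.4.8, 9.5.4, 9.6.3 and 9.6.16]{Kle05}.

In particular, over a connected base, a line bundle that is numerically trivial on one geometric fiber is so on all of them. Therefore $[\bar L]\mapsto[L_S]$, for $L\in\Pic(Y)$, defines an injective linear map
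\begin{equation}\label{eq:sp}
N^1(\bar Y)\hookrightarrow N^1(Y_S/S),\qquad x\mapsto x_S .
\end{equation}
It is defined over $\Q$ and commutes with pullback by morphisms of families. If $S$ is a point, it preserves intersection numbers.

\section{Descent of divisors in families}\label{sec:descent}

\begin{lemma}\label{lem:section}
Let $u\colon G\to G'$ be a homomorphism of commutative group schemes of finite type over $T$, with $\bar G$ and $\bar G'$ proper. Suppose that $G(\Omega)\otimes\Q\to G'(\Omega)\otimes\Q$ is surjective. After enlarging $R$, the map $G(S)\otimes\Q\to G'(S)\otimes\Q$ is surjective for every $T$-scheme $S$.
\end{lemma}

\begin{proof}
The cokernel of $\bar u$ has only torsion points. It is finite, because a non-zero complex abelian variety has points of infinite order. So $\bar u$ is surjective on identity components. By Poincar\'e reducibility, there is a homomorphism $v_0\colon(\bar G')^0\to\bar G^0$ such that $\bar uv_0$ is multiplication by a positive integer. Precomposing with multiplication by the number of components of $\bar G'$ gives $\bar v\colon\bar G'\to\bar G$ with $\bar u\bar v=[m]$, $m>0$. After enlarging $R$, we obtain a morphism $v\colon G'\to G$ with $uv=[m]$. Then $ms=u(v(s))$ for every $s\in G'(S)$.
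\end{proof}

The first application of the lemma takes the place of the klt condition.

\begin{proposition}\label{prop:cartier}
Let $p\colon W\to Y$ be a morphism of families, with $W$ smooth over $T$, $\bar p$ birational and $\bar Y$ $\Q$-factorial. After enlarging $R$, the following holds for every test base $S$. If $D$ is an $\R$-divisor on $W_S$ with $[D]=p_S^*y$ for some $y\in N^1(Y_S/S)$, then $p_{S*}D$ is $\R$-Cartier of class $y$, and $D=p_S^*p_{S*}D$.
\end{proposition}

\begin{proof}
If $N\equiv0$ is a divisor on $\bar W$, then $\bar p_*N$ is $\Q$-Cartier and $N=\bar p^*\bar p_*N$ by the negativity lemma. So Lemma \ref{lem:section} applies to $p^*\colon\bP_Y\to\bP_W$.

Choose an $\R$-Cartier divisor $C$ of class $y$. Then $D-p_S^*C$ defines an element of $\bP_W(S)\otimes\R$, which comes from $\bP_Y(S)\otimes\R$. Principal divisors and divisors from $S$ are also pullbacks from $Y_S$. Hence $D=p_S^*C'$ for an $\R$-Cartier divisor $C'$ of class $y$, and necessarily $C'=p_{S*}D$.
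\end{proof}

The second application takes the place of the vanishing of $H^1$.

\begin{proposition}\label{prop:semiample}
Let $g\colon Y\to Z$ be a morphism of families, with $\bar g$ a contraction and $\bar Y$ an MKD space. After enlarging $R$, the following holds for every test base $S$. If $B$ is an effective $\R$-Cartier divisor on $Y_S$ with $[B]=g_S^*z$ for some $z\in N^1(Z_S/S)$, then $B\sim_\R g_S^*H$ over $S$ for an $\R$-Cartier divisor $H$ of class $z$.
\end{proposition}

\begin{proof}
Flatten $\bar g$ by \cite{RG71}, resolve the base, normalize the total space, and spread out. This gives a commutative diagram of families
\[
\begin{array}{ccc}
Y'&\xrightarrow{\ \mu\ }&Y\\
{\scriptstyle h}\big\downarrow&&\big\downarrow{\scriptstyle g}\\
Z'&\xrightarrow{\ \nu\ }&Z
\end{array}
\]
in which $Z'$ is smooth over $T$, the maps $\mu_S$ and $\nu_S$ are birational, and $h_S$ is an equidimensional contraction. Consider
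\[
u=(g^*,\nu^*)\colon\bP_Z\longrightarrow G'\coloneqq\bP_Y\times_{\bP_{Y'}}\bP_{Z'}.
\]

\noindent Step 1. We check that Lemma \ref{lem:section} applies to $u$. Let $(N,N')\in G'(\Omega)$, so that $\bar\mu^*N\sim\bar h^*N'$. Let $A$ be ample on $\bar Z$. The divisor $\bar\nu^*A+N'$ is big, so a multiple of it has a section. Hence so does a multiple of the nef divisor $\bar g^*A+N$. As $\bar Y$ is an MKD space, this divisor is semi-ample. It contracts the same curves as $\bar g$, so $N\sim_\Q\bar g^*N_0$ for some $N_0\equiv0$ on $\bar Z$. Since $\bar h^*$ is injective on Picard groups, we also have $N'\sim_\Q\bar\nu^*N_0$. We now enlarge $R$ as in the lemma.

\medskip
\noindent Step 2. We show that $\mu_S^*B=h_S^*B'$ for an $\R$-divisor $B'$ on $Z'_S$. For a prime divisor $P\subset Z'_S$, let $c_P$ be the largest number with $\mu_S^*B\ge c_Ph_S^*P$. By equidimensionality, each component of $h_S^*P$ maps onto $P$. Thus $B'=\sum c_PP$ is a finite sum, and $D=\mu_S^*B-h_S^*B'$ is effective.

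The divisor $D$ is $\R$-Cartier and numerically trivial on the connected fibers of $h_S$. A fiber that meets $\Supp D$ is therefore contained in it; otherwise it would contain a curve on which $D$ is positive. If $D\ne0$, equidimensionality shows that $\Supp D\supset h_S^{-1}(P)$ for some prime divisor $P$. This contradicts the choice of $c_P$.

\medskip
\noindent Step 3. Let $H_0$ be an $\R$-Cartier divisor of class $z$. By Step 2, the pair $(B-g_S^*H_0,\ B'-\nu_S^*H_0)$ defines an element of $G'(S)\otimes\R$. By Step 1, it is the image of some $N_0\in\bP_Z(S)\otimes\R$. Take $H=H_0+N_0$.
\end{proof}

\section{Deformation of cones of MKD spaces}\label{sec:def}

In this section $T=\Spec R$ is as in Section \ref{subsec:spread}, and $X$ is a projective $T$-scheme such that $\bar X$ is an MKD space of dimension $n$. After enlarging $R$, it is a family.

\subsection{Birational models and birational maps over the base}\label{subsec:models}

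By Theorem \ref{thm:structure}, the following data are finite. We enlarge $R$ so that they are all defined over $T$.
\begin{enumerate}[label=(D\arabic*)]
\item A finite set $\cB\ni X$ of families, such that each $\Q$-factorial projective target of a birational contraction from $\bar X$ is isomorphic to $\bar Y$ for exactly one $Y\in\cB$. We fix the class $a_Y\in N^1(\bar Y)$ of a $T$-ample line bundle on $Y$.
\item For each $Y\in\cB$, a finitely generated group $G_Y\subset\Aut(Y/T)$ that maps onto $\Gamma_A(\bar Y)$, and a rational polyhedral cone $\Pi_Y$ with $G_Y\cdot\Pi_Y=\Nef^e(\bar Y)$.
\item For each face $\sigma$ of $\Pi_Y$, a contraction $g_\sigma\colon Y\to Z_\sigma$ and finitely many globally generated line bundles on $Z_\sigma$, whose pullbacks generate $\sigma$ and whose tensor product is $T$-ample. Over $\Omega$, these are obtained by representing generators of $\sigma$ by free divisors and taking the contraction defined by their sum.
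\item Whenever $\bar g_\sigma$ is birational and extremal, a family $Y^+\in\cB$ and a morphism $g^+\colon Y^+\to Z_\sigma$. If $\bar g_\sigma$ is divisorial, $g^+$ is an isomorphism; if $\bar g_\sigma$ is small, $\bar g^+$ is its flip. We also fix a smooth family with birational morphisms $p$ to $Y$ and $q$ to $Y^+$ such that $g_\sigma p=g^+q$.
\item A smooth family $W$ with a birational morphism $\pi\colon W\to X$.
\end{enumerate}
We require (S1) and (S2) for these morphisms, Proposition \ref{prop:cartier} for $\pi$ and all $p$, $q$, and Proposition \ref{prop:semiample} for all $g_\sigma$.

For $\gamma\in G_Y$, call $g=g_\sigma\circ\gamma$ an \emph{admissible contraction}. If $\bar g$ is birational and extremal, call $\phi=(g^+)^{-1}\circ g\colon Y\dto Y^+$ an \emph{admissible step}. It is resolved by $\gamma^{-1}p$ and $q$, which we again denote by $p$ and $q$. There may be infinitely many such maps. They all have the properties just required, because $\gamma$ is an automorphism over the whole of $T$.

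A \emph{chain} is a finite composable sequence of admissible steps and elements of the groups $G_Y$. A chain $\phi$ can be base changed, term by term, to any test base $S$. By (S2), $\phi_S$ is a birational contraction, and each of its steps is small if and only if the corresponding step of $\bar\phi$ is.

\begin{lemma}\label{lem:admissible}
Let $Y\in\cB$ and $x\in\Nef^e(\bar Y)$. Then $x$ is a non-negative combination of classes of globally generated line bundles on $Y$. Moreover, $x=\bar g^*z$ for an admissible contraction $g\colon Y\to Z$ and a class $z$ such that $z_S$ is ample over $S$ for every test base $S$.
\end{lemma}

\begin{proof}
After applying an element of $G_Y$, we may assume that $x$ lies in the relative interior of a face $\sigma$ of $\Pi_Y$. Then $x$ is a combination, with all coefficients positive, of the generators in (D3).
\end{proof}

In particular, every contraction of $\bar Y$ is isomorphic to $\bar g$ for an admissible $g$. So every step of an MMP on $\bar Y$ comes from an admissible step. By Theorem \ref{thm:structure}(4), each $x\in\Eff(\bar Y)$ has an \emph{$x$-chain}: a chain $\phi$ such that $\bar\phi$ is an $x$-MMP and $\bar\phi_*x$ is nef.

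\subsection{Deformation of nef cones}

\begin{proposition}\label{prop:nef}
Let $Y\in\cB$, let $x\in N^1(\bar Y)$, and let $S$ be a test base. Then $x$ is ample (resp.\ nef) if and only if $x_S$ is ample (resp.\ nef) over $S$. For a morphism of families $g\colon Y\to Z$, the class $x$ is $\bar g$-ample if and only if $x_S$ is $g_S$-ample.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:admissible}, the map \eqref{eq:sp} sends $\Nef^e(\bar Y)$ into $\Nef(Y_S/S)$. The same then holds for the closure $\Nef(\bar Y)$. If $x$ is ample, $x-\epsilon a_Y$ is nef for some $\epsilon>0$, so $x_S$ is ample.

Conversely, the classes $x$ with $x_S$ ample form an open convex cone. A rational point of this cone is ample on one geometric fiber, hence on $\bar Y$ by openness of ampleness. So the whole cone consists of ample classes. Adding $\epsilon a_Y$ gives the statement for nef classes.

Finally, let $h$ be the class of a $T$-ample line bundle on $Z$. Then $x$ is $\bar g$-ample if and only if $x+m\bar g^*h$ is ample for $m\gg0$, and likewise over $S$.
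\end{proof}

\subsection{Deformation of effective and movable cones}

\begin{lemma}\label{lem:step}
Let $\phi\colon Y\dto Y^+$ be an admissible step, and let $E_j$ be the $q$-exceptional prime divisors. For $x\in N^1(\bar Y)$, put $x^+=\bar\phi_*x$ and write $\bar p^*x=\bar q^*x^++\sum e_j[\bar E_j]$. Let $B$ be an $\R$-Cartier divisor on $Y_S$ of class $x_S$.
\begin{enumerate}
\item The divisor $B^+=\phi_{S*}B$ is $\R$-Cartier of class $x_S^+$, and
\begin{equation}\label{eq:step}
p_S^*B=q_S^*B^++\sum e_jE_{j,S}.
\end{equation}
If $\phi$ is small, the same holds for $\phi^{-1}$.
\item If $\bar\phi$ is a step of an $x$-MMP, then all $e_j\ge0$, and $e_j>0$ when $E_j$ is not $p$-exceptional. Moreover, $\phi_S$ is a $B$-negative step of the same type as $\bar\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $p_S^*B-\sum e_jE_{j,S}$ has class $q_S^*x_S^+$, and by (S2) its image under $q_S$ is $B^+$. So (1) follows from Proposition \ref{prop:cartier}. If $\phi$ is small, we may exchange $p$ and $q$. In (2), the signs of the $e_j$ follow from the negativity lemma over $\Omega$. By Proposition \ref{prop:nef}, both $-B$ and $B^+$ are ample over $Z_{\sigma,S}$.
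\end{proof}

\begin{theorem}\label{thm:cones}
Let $Y\in\cB$, let $x\in N^1(\bar Y)$, and let $S$ be a test base.
\begin{enumerate}
\item For each cone in \eqref{eq:cones}, we have $x\in\cC(\bar Y)$ if and only if $x_S\in\cC(Y_S/S)$.
\item If $t$ is a geometric point of $T$, then $\vol(x_t)=\vol(x)$.
\item Suppose that $x\in\Eff(\bar Y)$, and let $\phi\colon Y\dto Y'$ be an $x$-chain. Then $\phi$ is small if and only if $x\in\Mov(\bar Y)$.
\item In {\rm(3)}, let $B$ be any effective $\R$-Cartier divisor of class $x_S$. Then $\phi_S$ is $B$-negative, and $\phi_{S*}B\sim_\R g_S^*H$ over $S$, where $g$ is an admissible contraction of $Y'$ and $H$ is ample over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (4) follows from Lemma \ref{lem:step}, Lemma \ref{lem:admissible} and Proposition \ref{prop:semiample}. The ample and nef cones were treated in Proposition \ref{prop:nef}.

\medskip
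\noindent Step 1. We show that $x\in\Eff(\bar Y)$ implies $x_S\in\Eff(Y_S/S)$, by induction on the number of steps in an $x$-chain. If $x$ is nef, use Lemma \ref{lem:admissible}. Otherwise, consider the first step. By induction, $x_S^+$ is the class of an effective $\R$-Cartier divisor $C$. The effective divisor $q_S^*C+\sum e_jE_{j,S}$ has class $p_S^*x_S$. By Proposition \ref{prop:cartier}, its image on $Y_S$ is $\R$-Cartier of class $x_S$, as required. Taking closures, we see that $\bEff(\bar Y)$ maps into $\bEff(Y_S/S)$.

\medskip
\noindent Step 2. We compare volumes. Let $x\in\Eff(\bar Y)$, and put $x'=\bar\phi_*x$ for an $x$-chain $\phi$. By \eqref{eq:step}, each step preserves the volume, both over $\Omega$ and over $t$. Since $x'$ and $x'_t$ are nef,
\[
\vol(x_t)=(x'_t)^n=(x')^n=\vol(x).
\]
By continuity, this equality holds on $\bEff(\bar Y)$.

If $x\notin\bEff(\bar Y)$, then $x+\lambda a_Y$ lies on the boundary of $\bEff(\bar Y)$ for some $\lambda>0$. So $(x+\lambda a_Y)_t$ has volume zero, and $x_t$ cannot be pseudo-effective. This proves (2). Taking for $t$ the geometric generic point of $S$, we also get $x_S\notin\bEff(Y_S/S)$. Thus (1) holds for $\bEff$. It holds for $\BigC$ as well, since a class is big exactly when it stays pseudo-effective after subtracting a small multiple of a given ample class.

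\medskip
\noindent Step 3. Suppose that $x_S\in\Eff(Y_S/S)$. Then $x_S$ lies in a rational polyhedral subcone of $\Eff(Y_S/S)$. The preimage of that subcone under \eqref{eq:sp} is rational polyhedral. It lies in $\bEff(\bar Y)$ by Step 2, hence in $\Eff(\bar Y)$ by Theorem \ref{thm:structure}(3). This proves (1) for $\Eff$.

\medskip
\noindent Step 4. Let $x\in\Eff(\bar Y)$, and let $\phi$ be an $x$-chain. We claim that $x_S\in\Mov(Y_S/S)$ if and only if $\phi$ is small.

Suppose that $\phi$ is small. By Lemma \ref{lem:admissible}, $\bar\phi_*x$ is a non-negative combination of classes of globally generated line bundles on $Y'$. By Lemma \ref{lem:step}(1), the transforms on $Y_S$ of the corresponding free divisors are $\Q$-Cartier, and $x_S$ is the same combination of their classes. These transforms have movable multiples, so $x_S\in\Mov(Y_S/S)$.

Suppose that $\phi$ is not small. Let $E\subset Y_S$ be a prime divisor whose transform is contracted by the first divisorial step. If $x_S\in\Mov(Y_S/S)$, we can represent $x_S$ by a divisor $B\ge0$ that does not contain $E$. But \eqref{eq:step} for that step shows that $E$ has positive coefficient in $B$. This contradiction proves the claim.

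The claim applies also to $S=\Spec\Omega$. Together with Step 3, it gives (3), and (1) for $\Mov$. Finally, a class lies in $\bMov$ exactly when its sum with every positive multiple of a given ample class lies in $\Mov$. This gives (1) for $\bMov$.
\end{proof}

\subsection{Specialization of the MKD property}

Call a test base $S$ \emph{non-special} if $X_S$ is $\Q$-factorial and $N^1(\bar X)\to N^1(X_S/S)$ is bijective. In that case we identify the two spaces.

\begin{lemma}\label{lem:nonspecial}
A test base $S$ is non-special if and only if $N^1(\bar W)\to N^1(W_S/S)$ is bijective. In the geometric case, every non-empty open subset $U\subset T$ is non-special.
\end{lemma}

\begin{proof}
Let $E_j$ be the $\pi$-exceptional prime divisors. Then
\[
\pi_S^*N^1(X_S/S)\oplus\bigoplus_j\R[E_{j,S}]\subset N^1(W_S/S),
\]
where the sum is direct by the negativity lemma. If $X_S$ is $\Q$-factorial, equality holds. Conversely, if equality holds, Proposition \ref{prop:cartier} shows that the image of every divisor on $W_S$ is $\R$-Cartier, hence $\Q$-Cartier. As equality holds over $\Omega$, the first statement follows by comparing dimensions.

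A line bundle $L$ on $W_U$ has a class $w\in N^1(\bar W)$. The difference $[L]-w_U$ vanishes on the geometric generic fiber, hence on every fiber. This proves the second statement.
\end{proof}

\begin{theorem}\label{thm:MKD}
Let $S$ be a non-special test base.
\begin{enumerate}
\item For $x\in\Eff(\bar X)$, base change of admissible steps gives a type-preserving bijection between $x$-MMPs on $\bar X$ and $x_S$-MMPs on $X_S/S$.
\item Up to isomorphism, the small $\Q$-factorial modifications of $X_S/S$ are the maps $\phi_S$, where $\phi$ is a small chain starting from $X$. The Mori chambers of $\bar X$ and of $X_S/S$ coincide.
\item $\Gamma_B(\bar X)\subset\Gamma_B(X_S/S)$.
\item $X_S/S$ is an MKD fiber space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\colon X\dto Y$ be a chain. Every divisor on $Y_S$ is the image of a divisor on $X_S$. By Lemma \ref{lem:step}(1), it follows that $Y_S$ is $\Q$-factorial and $N^1(\bar Y)=N^1(Y_S/S)$.

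For (1), let $c\colon Y_S\to V$ be a contraction over $S$. By Theorem \ref{thm:cones}, the pullback of an ample class on $V$ lies in $\Nef^e(\bar Y)$. By Lemma \ref{lem:admissible}, $c$ contracts the same curves as $g_S$ for an admissible $g$, so $c\simeq g_S$. A contraction is determined by its cone of relatively ample classes, and this cone is the same for $\bar g$ and $g_S$ by Proposition \ref{prop:nef}. Thus $\bar g\mapsto g_S$ is a bijection on isomorphism classes of contractions. It preserves extremality and negativity with respect to a given class. It also preserves birationality, by dimension, and type, by (S2). Flips correspond by Lemma \ref{lem:step}(2) and their uniqueness. Now use induction on the steps.

For (2), let $\psi\colon X_S\dto V/S$ be a small $\Q$-factorial modification. The transform of an ample divisor on $V$ has class $x_S$ with $x\in\Mov(\bar X)$. An $x$-chain $\phi\colon X\dto Y$ is small by Theorem \ref{thm:cones}(3). The small map $\psi\circ\phi_S^{-1}$ takes a nef divisor to an ample one, so it is a morphism by the negativity lemma. It is an isomorphism because $V$ is $\Q$-factorial. This argument applies also to $S=\Spec\Omega$. The chambers of $\bar\phi$ and $\phi_S$ coincide by Lemma \ref{lem:step}(1) and Theorem \ref{thm:cones}(1).

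For (3), let $\psi\in\PsAut(\bar X)$. By (2) over $\Omega$, we have $\psi=\theta\circ\bar\phi$ for a small chain $\phi\colon X\dto Y$ and an isomorphism $\theta\colon\bar Y\to\bar X$. Then $Y=X$ by (D1). Choose $\gamma\in G_X$ that acts on $N^1(\bar X)$ as $\theta$ does. The pseudo-automorphism $\gamma_S\circ\phi_S$ acts on $N^1(X_S/S)$ as $\psi$ does.

For (4), we check Definition \ref{def:MKD}. Condition (1) is assumed. Condition (2) follows from Theorem \ref{thm:cones}(4) and the first paragraph of this proof. Condition (3) follows from $\Mov(X_S/S)=\Mov(\bar X)$ and the inclusion of groups just proved. Finally, $\bar X$ and $X_S/S$ have the same rational structure on $N^1$, the same cones $\Eff$ and $\Mov$, and the same Mori chambers, which cover $\Mov$. By Lemma \ref{lem:amplemodel}, condition (4) passes from $\bar X$ to $X_S/S$.
\end{proof}

\begin{proposition}\label{prop:groups}
After enlarging $R$, we have $\Gamma_B(X_t)=\Gamma_B(\bar X)$ and $\Gamma_A(X_t)=\Gamma_A(\bar X)$ for every non-special geometric point $t$.
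\end{proposition}

\begin{proof}
The group $\Gamma_A$ is the stabilizer of the ample cone in $\Gamma_B$, so it suffices to treat $\Gamma_B$. We may assume that $n\ge2$. For $Y\in\cB$, fix line bundles $L_i$ on $Y$ that give a basis of $N^1(\bar Y)$. By the Hodge index theorem, a class $b$ is determined by the numbers $b\cdot\bar L_i\cdot a_Y^{n-2}$. The classes for which these numbers are integers form a lattice $\Lambda_Y\subset N^1(\bar Y)_\Q$.

There are only finitely many ample classes $b\in\Lambda_Y\cap\Pi_Y$ with $b^n=a_X^n$. Indeed, write $b=\sum c_jm_j$ with $c_j\ge0$, where the $m_j$ are fixed non-zero integral generators of $\Pi_Y$. Then $b^n=\sum c_j(m_j\cdot b^{n-1})$. Each $m_j\cdot b^{n-1}$ is a positive rational number with bounded denominator, so the $c_j$ are bounded.

For each such $b$, let $I_b\subset\mathbf{Isom}_T(Y,X)$ be the open and closed subscheme of isomorphisms that pull the class $a_X$ back to $b$. It is of finite type, since the graphs have a fixed Hilbert polynomial. After localizing $R$, every irreducible component of every $I_b$ dominates $T$, and so has an $\Omega$-point over $\Spec\Omega\to T$.

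Now let $\psi\in\PsAut(X_t)$. By Theorem \ref{thm:MKD}(2), $\psi=\theta\circ\phi_t$ for a small chain $\phi\colon X\dto Y$ and an isomorphism $\theta\colon Y_t\to X_t$. After appending an element of $G_Y$ to $\phi$, the class $b=\theta^*a_X$ lies in $\Pi_Y$. It is one of the finitely many classes above, and $\theta$ is a point of $I_b$. Choose an $\Omega$-point $\theta'$ in the same connected component. For $L\in\Pic(X)$, the numbers $\theta^*L\cdot L_i\cdot a_Y^{n-2}$ are locally constant on $I_b$. Hence $\theta$ and $\theta'$ induce the same map on N\'eron-Severi spaces, and $\psi$ acts as $\theta'\circ\bar\phi\in\PsAut(\bar X)$ does. The other inclusion is Theorem \ref{thm:MKD}(3).
\end{proof}

\begin{lemma}\label{lem:betti}
Let $Y$ be a family. After enlarging $R$, the $\ell$-adic Betti numbers of the geometric fibers are constant, for a fixed prime $\ell$ invertible in $R$. If $H^2(\bar Y,\cO)=0$, then also $\rho(Y_t)=\rho(\bar Y)$ for every geometric point $t$.
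\end{lemma}

\begin{proof}
The first statement follows from constructibility and proper base change. If $H^2(\bar Y,\cO)=0$, the exponential sequence over $\Omega\simeq\C$ gives $b_2(\bar Y)=\rho(\bar Y)$. Line bundles that are independent in $N^1(Y_t)$ have independent $\ell$-adic Chern classes, as one sees by restricting to curves. So
\[
\rho(\bar Y)\le\rho(Y_t)\le b_2(Y_t)=b_2(\bar Y)=\rho(\bar Y).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

We replace $T$ by an affine open subset and work in the geometric case. We enlarge $R$ as in Section \ref{subsec:models}, Proposition \ref{prop:groups}, and Lemma \ref{lem:betti} for $X$ and $W$.

\begin{proof}[Proof of Theorem \ref{thm:slice}]
By Lemma \ref{lem:nonspecial}, $U$ is non-special, and $r_t$ is the map $x_U\mapsto x_t$. So (1) follows from \eqref{eq:sp} and Theorem \ref{thm:MKD}(4). Statement (2) is Theorem \ref{thm:cones} for $S=U$ and $S=t$. By Theorem \ref{thm:MKD}, every small $\Q$-factorial modification and every MMP over $U$ is obtained from admissible steps. Hence (3) and (4) follow from Lemma \ref{lem:step} and Theorem \ref{thm:cones}.
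\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Conditions (a) and (b) are equivalent by Lemma \ref{lem:nonspecial}, and (c) implies (b). If (b) holds, apply Theorems \ref{thm:cones} and \ref{thm:MKD} to $U$ and to $t$. This gives (c), apart from the groups. We have $\Gamma_B(X_U/U)=\Gamma_B(\bar X)$, by Theorem \ref{thm:MKD}(3) and restriction to $\bar X$. Taking stabilizers of the ample cone gives the same for $\Gamma_A$. Proposition \ref{prop:groups} now completes (c).

Statements (1) and (2) follow from Lemma \ref{lem:betti}. For (3), shrink $T$ so that $R^i\pi_*\cO_W=0$ for $i>0$. By base change, every $X_t$ then has rational singularities. By \cite[Theorem A]{PP25}, a normal complex projective $n$-fold with rational singularities is $\Q$-factorial if and only if $b_2=b_{2n-2}$. This equality holds for $\bar X$, hence for every $X_t$ by Lemma \ref{lem:betti}.
\end{proof}

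\section{Examples and an open question}\label{sec:examples}

\subsection{Examples}

For a positive non-square integer $m$, consider the lattice $\Lambda_m=\langle4\rangle\oplus\langle-4m\rangle$. It is the Picard lattice of the very general member of an $18$-dimensional family of K3 surfaces \cite{Mor84}. It has no non-zero vector of square $0$ or $-2$. So the nef cone of such a surface is the closure of the positive cone, and its two boundary rays are irrational. By \cite{SD74}, the first basis vector, up to sign, embeds the surface as a quartic in $\mathbb P^3$.

As $m$ varies, we obtain infinitely many distinct divisors in the irreducible $19$-dimensional moduli space of smooth quartics. Hence the set $\Sigma$ of quartics whose Picard lattice is some $\Lambda_m$ is Zariski dense. For a smooth quartic $Q$, let $\widehat Q\subset\mathbb P^4$ be the cone over $Q$. Then $\Cl(\widehat Q)\simeq\Pic(Q)$, which is $\Z$ for very general $Q$.

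\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a quartic $Q_0$ with $\Pic(Q_0)=\Z$. By \cite{RS09}, the class group of a normal projective threefold restricts isomorphically to that of a very general hypersurface section of sufficiently large degree. So for some $d\ge2$, a smooth section of $\widehat Q_0$ of degree $d$ that avoids the vertex has Picard number one.

Let $T$ parametrize the pairs $(Q,F)$, where $Q$ is a smooth quartic and $F\subset\mathbb P^4$ is a hypersurface of degree $d$ that avoids the vertex and meets $\widehat Q$ transversally. Let $X\to T$ be the smooth family with fibers $V=\widehat Q\cap F$. One fiber has Picard number one, hence so does $X_{\bar\eta}$. Being a complete intersection surface, $X_{\bar\eta}$ also has $H^1(\cO)=0$. It is therefore a Mori dream space.

Suppose that $Q\in\Sigma$. Projection from the vertex is a finite morphism $c\colon V\to Q$, so
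\[
\Nef(V)\cap c^*N^1(Q)=c^*\Nef(Q).
\]
Thus $\Nef(V)$ is not rational polyhedral. On the other hand, $K_V=\cO_V(d-1)$ is ample, so $\Aut(V)$ is finite. By Theorem \ref{thm:structure}(2), $V$ is not an MKD space.

The map $(Q,F)\mapsto Q$ is open, so these fibers lie over a Zariski dense subset of $T$. This remains true after the base change of Theorem \ref{thm:slice}, which makes $X/T$ an MKD fiber space.
\end{proof}

\begin{example}
Consider the family of the cones $\widehat Q$ themselves. They are hypersurfaces in $\mathbb P^4$, so they have Picard number one and $H^1(\cO)=H^2(\cO)=0$. The geometric generic fiber is $\Q$-factorial, hence an MKD space. The fibers over $\Sigma$ are not $\Q$-factorial. Thus $\Q$-factoriality cannot be omitted from Theorem \ref{thm:fiber}(b), and rationality of the singularities cannot be omitted from Theorem \ref{thm:fiber}(3).
\end{example}

\begin{example}
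Let $E$ be an elliptic curve, and let $L$ be the Poincar\'e bundle on $E\times\Pic^0(E)\to\Pic^0(E)$. No positive power of $L$ has a section on the generic fiber, but over each torsion point some positive power is trivial. So Theorem \ref{thm:sections} needs the vanishing of $H^1$.
\end{example}

\subsection{An open question}

The one remaining hypothesis of Theorem \ref{thm:slice} cannot be deleted. On the family of blow-ups of $\mathbb P^2$ at ten points, Lesieutre \cite{Les14} found an $\R$-divisor that is nef on the very general fiber but not over any non-empty Zariski open set. For Calabi-Yau fibers the hypothesis is expected to hold automatically, but our method depends on it, and we do not settle the following.

\begin{question}
If $X_{\bar\eta}$ is a $\Q$-factorial klt Calabi-Yau variety, can Theorem \ref{thm:slice}(2) be proved for the nef cone without assuming the cone conjecture?
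\end{question}

\section{Applications}\label{sec:app}

\subsection{Extension of sections}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
We keep the notation of Section \ref{sec:def}. The group $\bP_X(\Omega)$ is finite. The proof of Proposition \ref{prop:cartier} then gives $H^1(\bar W,\cO)=0$. Hence, for every $Y\in\cB$, the group $\Cl(\bar Y)$ is finitely generated and maps with finite kernel onto a lattice in $N^1(\bar Y)$. In particular, we may assume that $\Pic(X)\to\Pic(\bar X)$ is surjective. By Grauert's theorem, it remains to make $h^0(X_t,L_t)$ independent of the geometric point $t$, for all $L$ at once.

Let $Y^\circ$ be the smooth locus of $Y\to T$. It is regular, and its complement has codimension at least two in each fiber. So $\Pic(Y_t^\circ)=\Cl(Y_t)$, and sections of a divisor class can be computed on $Y_t^\circ$. A line bundle on $Y^\circ$ that is trivial on $\bar Y^\circ$ is trivial on the generic fiber, since both it and its inverse have sections there. As the fibers are integral, it then comes from $T$. Thus the restriction of a line bundle to $\bar Y^\circ$ determines its restriction to every $Y_t^\circ$.

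\medskip
\noindent Step 1. We make $h^0(Y_t^\circ,N_t)$ constant for all $N\in\Pic(Y^\circ)$ with $[\bar N]\in\Pi_Y$. Let $M_1,\dots,M_k$ be globally generated line bundles on $Y$ whose classes generate $\Pi_Y$. By Gordan's lemma, there are finitely many $F_i\in\Cl(\bar Y)$ such that each such $\bar N$ equals $F_i+\sum m_j\bar M_j$ for some $i$ and some $m\in\Z_{\ge0}^k$. Spread out $\cO(F_i)$ to a $T$-flat coherent sheaf $\mathcal F_i$ that is invertible on $Y^\circ$ and reflexive on each fiber.

Put $M^m=\bigotimes M_j^{m_j}$. Generating sections of the $M_j$ embed $\Spec_Y\bigoplus_mM^m$ as a closed subscheme of some $Y\times_T\mathbb A^r_T$, so it is proper over $\mathbb A_T^r$. Therefore
\[
\bigoplus_{m\in\Z_{\ge0}^k}H^l(Y,\mathcal F_i\otimes M^m)
\]
is a finite module over a polynomial ring over $R$. By generic freeness, after one localization of $R$ these modules are free over $R$, for all $i$ and $l$. Each summand is then flat. Hence the cohomology of every $\mathcal F_i\otimes M^m$ commutes with base change and has constant rank.

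\medskip
\noindent Step 2. Let $L\in\Pic(X)$ and $x=[\bar L]$. If $x\notin\Eff(\bar X)$, then $h^0(X_t,L_t)=0$ for all $t$ by Theorem \ref{thm:cones}. Otherwise, choose an $x$-chain $\phi\colon X\dto Y$. After appending an element of $G_Y$, we have $\bar\phi_*x\in\Pi_Y$.

By (S2), the inverse of each step is an open immersion outside a set of fiberwise codimension at least two. Restricting and extending line bundles along the steps, we obtain $N\in\Pic(Y^\circ)$ with $N_t=\phi_{t*}L_t$ in $\Cl(Y_t)$ for every $t$. By \eqref{eq:step}, $h^0(X_t,L_t)=h^0(Y_t^\circ,N_t)$. This is constant by Step 1.
\end{proof}

\subsection{Stratification and boundedness}

\begin{proof}[Proof of Corollary \ref{cor:strata}]
By Noetherian induction, it suffices to treat a non-empty open subset of an integral base $T$. For very general $t$, there is a field isomorphism $\C\simeq\overline{\C(T)}$ that identifies $X_t$ with $X_{\bar\eta}$ \cite[Lemma 2.1]{Via13}; the same device is used in \cite{LN26}. So $X_{\bar\eta}$ is an MKD space. The base change in Theorem \ref{thm:slice} is finite \'etale over a non-empty open subset of $T$, which gives (1) and (2) there.

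Suppose that $H^2(X_t,\cO)=0$ for all $t$. Then $H^2(X_{\bar\eta},\cO)=0$. The fibers are $\Q$-factorial by assumption, so Theorem \ref{thm:fiber}(1) shows that every closed point of the new base is non-special.

Let $\psi\colon X_t\dto V$ be a birational contraction, resolved by $p$ and $q$, and let $H\ge0$ be ample on $V$. Put $B=p_*q^*H$. The divisor $p^*B-q^*H$ is effective and $q$-exceptional, so $V$ is the ample model of $B$. By Theorem \ref{thm:cones}(4), $V$ is a fiber of one of the finitely many families $Z_\sigma$.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{proof}[Proof of Corollary \ref{cor:modp}]
Apply Section \ref{sec:def} in the arithmetic case, and let $R'$ be the enlarged ring. By Chevalley's theorem, the image of $\Spec R'\to\Spec R$ contains a dense open set. Every geometric point of this set lifts to $\Spec R'$. The first statement is now Theorem \ref{thm:cones}.

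If $H^2(\bar W,\cO)=0$, then every geometric point is non-special by Lemmas \ref{lem:nonspecial} and \ref{lem:betti}. So Theorem \ref{thm:MKD} and Proposition \ref{prop:groups} apply. The cones $\Nef^e(V)$ and $\Mov(V)$ have rational polyhedral fundamental domains by \cite[Theorem 1.6 and Proposition 3.8]{CLLZ25} and \cite[Application 4.14]{Loo14}. The same domains work for $X_t$.
\end{proof}

\end{document}
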